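\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\adj{adj}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\im{Im}

\begin{document}

\title{Density of Angular Momenta and Stability of Relative Equilibrium Motions in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectra of the angular momenta of the rigid motions of a central configuration fill a convex polytope, and Heckman and Zhao \cite{HZ} asked with which density. We compute this density in every even dimension, for configurations with distinct principal moments of inertia. It is the integral of a determinant of Prym periods over a set of real stable polynomials. We also take up their question on the stability of a light symmetric cloud around a heavy body. All their nonplanar examples are unstable for every complex structure, but spectrally stable clouds exist in every even dimension.
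\end{abstract}

\section{Introduction}

Let $x=(x_1,\cdots,x_n)$ be a central configuration with mass matrix $m$ in a Euclidean space $E$ of dimension $2p\geq4$, centered at the origin and scaled so that $\nabla U(x)=-xm$. Write $\mathcal J$ for the space of compatible complex structures on $E$, that is, of operators with $J^*=-J=J^{-1}$. Each $J\in\mathcal J$ gives a rigid motion $\exp(tJ)x$ of the $n$-body problem \cite{AC}. Its angular momentum is $XJ+JX$, with $X=xmx^*$ the inertia operator, and has eigenvalues $\pm i\nu_j$ with
\[ \nu_1\geq\cdots\geq\nu_p,\qquad \nu_1+\cdots+\nu_p=\tr X. \]
Chenciner conjectured that the range of $J\mapsto\nu$ is a convex polytope \cite{C}, and proved this with Jim\'enez-P\'erez \cite{CJ}. Heckman and Zhao \cite{HZ} recognized the range as a real moment polytope in the sense of O'Shea and Sjamaar \cite{OS}. They expressed the pushforward of the invariant probability measure as a limit of spherical branching coefficients, and asked for an explicit description of it in this example.

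Our main result is such a description. If $X$ has simple spectrum, the density is
\[ \rho(\nu)=\prod_{0\leq j<k<p}\frac{j+k}{2\pi}\;\prod_{j<k}(\nu_j-\nu_k)\int_{\mathcal K(\nu)}\Omega(F)\,d_\nu F. \]
Here $\mathcal K(\nu)$ is a bounded set of symmetric stable polynomials $F(z,w)$ in an affine space of dimension $(p-1)(p-2)/2$, and $\Omega(F)$ is a determinant of abelian integrals on the curve $F=0$. Unlike the densities of Duistermaat and Heckman \cite{DH}, the function $\rho$ is in general not piecewise polynomial. The proof rests on the observation that the symmetric functions of the $\nu_j$ are among Manakov's integrals of the free rigid body \cite{Man}, restricted to the coadjoint orbit $\mathcal J$.

Heckman and Zhao left open a second problem on these motions. They placed a heavy body at the center of a light symmetric cloud, such as a regular polytope, an extremal orbit of a reflection group or the minimal vectors of the Leech lattice, and asked whether the result is linearly stable, as Maxwell's ring is. In the last section we show that each of these clouds of dimension at least three is unstable for every $J$. On the other hand, $p$ mutually orthogonal Maxwell rings are spectrally stable for a suitable $J$. That section is independent of the others.

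\section{The spectral curve of a rigid motion}

Until the last section, $X$ is any symmetric operator on $E$ with eigenvalues $a_1>\cdots>a_{2p}$, and matrices are taken in an orthonormal eigenbasis. We put
\[ N=p(p-1)/2,\qquad g=(p-1)^2,\qquad t=z-w. \]
The manifold $\mathcal J$ has dimension $2N$ and two connected components. For $J\in\mathcal J$ let $\Pi=(1-iJ)/2$. This is an orthogonal projection of rank $p$ on $\mathbb C^{2p}$, and $\Pi^T=\overline\Pi=1-\Pi$. The $\nu_j$ are the eigenvalues of the selfadjoint operator $X+JXJ^*$ on $(E,J)$. Hence the $\nu_j/2$ are the eigenvalues of $\Pi X\Pi$ on the image of $\Pi$.

\begin{definition}
The spectral polynomial of $J\in\mathcal J$ is
\[ F_J(z,w)=\det P(z,w),\qquad P(z,w)=z\Pi+w\overline\Pi-X=w+t\Pi-X. \]
\end{definition}

The polynomial $F_J$ is real and has degree $p$ in each variable. It is symmetric, because $P(z,w)^T=P(w,z)$, and it satisfies
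\begin{equation}\label{boundary}
F_J(z,z)=\prod_{j=1}^{2p}(z-a_j),\qquad F_J(z,w)=w^p\prod_{j=1}^p(z-\nu_j/2)+O(w^{p-1}).
\end{equation}
It is also \emph{stable}, which means that it has no zero with $\im z>0$ and $\im w>0$. Indeed, $(P-P^*)/2i$ is positive definite at such points.

Let $\mathcal Q$ be the space of real polynomials $q=\sum q_{jk}z^jw^k$ of degree at most $p-2$ in each variable, and $\mathcal S$ the subspace of symmetric ones. Their dimensions are $g$ and $N$. Let $\mathcal A$ be the set of real symmetric polynomials of degree at most $p$ in each variable with $F(z,z)=\prod(z-a_j)$. Two elements of $\mathcal A$ differ by $t^2q$ with $q\in\mathcal S$. So $\mathcal A$ is an affine space over $\mathcal S$, with Lebesgue measure $dF=\prod_{j\leq k}dq_{jk}$. We give $\mathcal S^*$ the dual measure.

\begin{definition}
The spectral curve of $F\in\mathcal A$ is the curve $C$ of bidegree $(p,p)$ in $\mathbb P^1\times\mathbb P^1$ with equation $F=0$. We write $\mathcal K$ for the set of stable $F\in\mathcal A$ whose spectral curve is smooth.
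\end{definition}

\begin{proposition}\label{generic}
The spectral curve is smooth for $F$ outside a proper algebraic subset of $\mathcal A$, and $\mathcal K$ is not empty.
\end{proposition}

\begin{proof}
The linear system $\mathcal S$ has no base points, so the base points of $\mathcal A$ are the points $o_j=(a_j,a_j)$. Every member is smooth there, because the $a_j$ are simple roots of $F(z,z)$. The first claim now follows from Bertini's theorem.

For the second claim it suffices to find an open set of stable polynomials in $\mathcal A$. With $u=(z+w)/2$, consider
\[ F_0=\prod_{j=1}^p\bigl((u-a_j)(u-a_{j+p})-t^2/4\bigr). \]
This is the spectral polynomial of a complex structure that pairs the axes $j$ and $j+p$. Each factor defines the graph of a real M\"obius map. Any two of the quadratic polynomials in $u$ have interlacing roots, so they agree at a single value of $u$, where both are negative. Also, the sums $a_j+a_{j+p}$ are distinct. Hence no two graphs have a real point in common, finite or not.

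Thus $F_0(\cdot,w)$ has $p$ distinct roots in $\mathbb P^1(\mathbb R)$ for every $w\in\mathbb P^1(\mathbb R)$. By compactness this persists for $F\in\mathcal A$ near $F_0$, and by symmetry it also holds with $z$ and $w$ interchanged. Therefore no root of $F(\cdot,w)$ can cross $\mathbb P^1(\mathbb R)$ while $w$ moves in the upper half plane. For $w=i$ all roots lie in the lower half plane, as they do for $F_0$. So $F$ is stable.
\end{proof}

Fix $F\in\mathcal K$. The curve $C$ is connected of genus $g$, and carries the antiholomorphic involutions
\[ \tau(z,w)=(\bar z,\bar w),\qquad \iota(z,w)=(\bar w,\bar z). \]
Since $F$ is real and stable, and $z$ and $w$ are open maps on $C$, the subsets $\{\im z>0\}$ and $\{\im w<0\}$ of $C$ coincide. We call this subset $R$. The real locus $\partial R$ of $C$ is then the full preimage of $\mathbb P^1(\mathbb R)$ under both $z$ and $w$. As it is smooth, both maps are unramified along it. In the boundary orientation $z$ increases and $w$ decreases. The curve $C$ is the double of $\overline R$, so $R$ is connected and
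\[ \Gamma=H_1(\overline R,\partial R;\mathbb Z) \]
is free of rank $g$. The involution $\iota$ preserves $R$ and fixes each $o_j$.

Put $\omega=dz/F_w=-dw/F_z$. The holomorphic differentials that are real along $\partial R$ are the $q\omega$ with $q\in\mathcal Q$. A class $\delta\in\Gamma$ therefore defines a linear form
\begin{equation}\label{period}
q\mapsto\im\int_\delta q\omega
\end{equation}
on $\mathcal Q$. If all these forms vanish at $q$, then $\im(q\omega)$ is the differential of a harmonic function that vanishes on $\partial R$, and so $q=0$. Hence $\Gamma$ is a lattice in $\mathcal Q^*$.

The interchange of $z$ and $w$ changes the sign of $\omega$. It follows that $\iota$ acts on $\Gamma\subset\mathcal Q^*$ by the transpose of $q(z,w)\mapsto q(w,z)$. We identify $\mathcal S^*$ with the fixed space of $\iota$ in $\mathcal Q^*$. The restrictions of the forms (\ref{period}) to $\mathcal S$ then make up a lattice $\Lambda=\frac12(1+\iota)\Gamma$ in $\mathcal S^*$.

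\begin{definition}
The period determinant $\Omega(F)$ of $F\in\mathcal K$ is the covolume of $\Lambda$ in $\mathcal S^*$. In other words,
\[ \Omega(F)=\Bigl|\det\Bigl(\im\int_{\delta_\alpha}\frac{q_\beta\,dz}{F_w}\Bigr)_{\alpha,\beta=1}^N\Bigr|, \]
where the $q_\beta$ are the polynomials $z^jw^j$ and $z^jw^k+z^kw^j$ $(j<k)$ in $\mathcal S$, and the $\delta_\alpha\in\Gamma$ map to a basis of $\Lambda$.
\end{definition}

The $q_\beta\omega$ are the Prym differentials of $C$ for the involution $(z,w)\mapsto(w,z)$.

\section{The density theorem}

We shall determine the distribution of the entire spectral polynomial.

\begin{theorem}\label{main}
Every $F\in\mathcal K$ is the spectral polynomial of some $J\in\mathcal J$, and $F_J\in\mathcal K$ for almost all $J$. The pushforward under $J\mapsto F_J$ of the $\mathrm O(E)$-invariant probability measure on $\mathcal J$ is the measure
\[ \frac{2^{p-1}}{\pi^N}\prod_{0\leq j<k<p}(j+k)\cdot\Omega(F)\,dF \]
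on $\mathcal K$.
\end{theorem}

The proof occupies the next two sections. To pass to the angular momentum, let $\mathcal K(\nu)$ be the set of $F\in\mathcal K$ in which $w^p$ has coefficient $\prod(z-\nu_j/2)$. Two of its elements differ by $t^2q$ with $q$ of degree at most $p-3$ in each variable. We equip it with the measure $d_\nu F=\prod_{j\leq k\leq p-3}dq_{jk}$, which for $p=2$ is the counting measure.

\begin{theorem}\label{density}
The pushforward of the invariant probability measure on $\mathcal J$ under $J\mapsto\nu$ is $\rho(\nu)\,d\nu_1\cdots d\nu_{p-1}$, with
\[ \rho(\nu)=\prod_{0\leq j<k<p}\frac{j+k}{2\pi}\;\prod_{1\leq j<k\leq p}(\nu_j-\nu_k)\int_{\mathcal K(\nu)}\Omega(F)\,d_\nu F. \]
\end{theorem}

\begin{proof}
The coefficient of $w^p$ in $F\in\mathcal A$ has the form
\[ z^p-\tfrac12(\tr X)z^{p-1}+f_{p-2}z^{p-2}+\cdots+f_0. \]
Adding $t^2q$ to $F$ adds $q_{j,p-2}$ to $f_j$, so $dF=df_0\cdots df_{p-2}\,d_\nu F$. The Jacobian from roots to coefficients is a Vandermonde determinant, and so (\ref{boundary}) gives
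\[ df_0\cdots df_{p-2}=2^{-N-p+1}\prod_{j<k}(\nu_j-\nu_k)\,d\nu_1\cdots d\nu_{p-1}. \]
Now apply Theorem \ref{main} and Fubini's theorem.
\end{proof}

Since $\nu$ is continuous in $(X,J)$, the pushforward for an inertia operator with multiple eigenvalues is the weak limit of these measures.

For $p=2$ the curve $C$ is elliptic, and $\rho=(\nu_1-\nu_2)\Omega/2\pi$ is given by a single complete elliptic integral. In this case each component of $\mathcal J$ is the unit sphere in the coordinates $J_{12},J_{13},J_{14}$, and a computation of $\tr(X+JXJ^*)^2$ gives
\[ (\nu_1-\nu_2)^2=\sum_{k=2}^4(2a_1+2a_k-\tr X)^2J_{1k}^2. \]
This is the energy of an Euler top. Its saddle points give $\rho$ a logarithmic singularity at $\nu=(a_1+a_3,a_2+a_4)$. For $p=3$ the density is a one dimensional integral of a $3\times3$ determinant of periods in genus four.

Let us indicate the earlier work behind these theorems. The density in Horn's problem for Hermitian matrices is given by the volume of the hive polytope of Knutson and Tao \cite{KT}, and Speyer \cite{Sp} related hives to hyperbolic plane curves. The set $\mathcal K(\nu)$ plays the role of that polytope here. In Horn's problem for real symmetric matrices, singular densities were found in low dimension by Coquereaux and Zuber \cite{CZ}. The linearization of Manakov's flows on Prym varieties goes back to Adler and van Moerbeke \cite{AM} and Haine \cite{Ha}, and we shall derive it by the residue method of Griffiths \cite{Gr}. The parametrization of definite Hermitian pencils by a real torus in the Jacobian is due to Dubrovin \cite{Du} and Vinnikov \cite{Vi}, who built on Fay \cite[Ch.~VI]{Fa}. We need these constructions on the singular orbit $\mathcal J$, with all real components and all constants accounted for, and so we give full proofs.

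\section{The complex structures with a given spectral curve}

In this section $F\in\mathcal K$ is fixed. For a meromorphic function $f$ on $C$ we put $f^\tau=\overline{f\circ\tau}$ and $f^\iota=\overline{f\circ\iota}$. A nonzero meromorphic function or differential is called \emph{nonnegative} if it is real and $\geq0$ along the oriented curve $\partial R$, away from its poles.

\begin{definition}
Let $\mathcal M$ be the set of classes of divisors $M$ on $C$ such that $M+\tau M$ is the divisor of a nonnegative differential $\eta$. Let $\mathcal M^\iota$ be the subset of classes fixed by $\iota$.
\end{definition}

The condition depends only on the class, since adding $\dv f$ to $M$ multiplies $\eta$ by $ff^\tau$. These classes have degree $g-1$.

Write $T=\mathcal Q^*/\Gamma$. The fixed group $T^\iota$ has Lie algebra $\mathcal S^*$, and so it inherits a Haar measure. The Jacobian of $C$ is $(\mathcal Q^*\otimes\mathbb C)/H_1(C;\mathbb Z)$.

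\begin{proposition}\label{torus}
The map $\varphi\mapsto2i\varphi$ embeds $T$ in the Jacobian, and $\mathcal M^\iota$ is a coset of $T^\iota$. The total volume of $T^\iota$ is $2^{g-N}\Omega(F)$.
\end{proposition}

\begin{proof}
A class $\gamma\in H_1(C;\mathbb Z)$ lies in $i\mathcal Q^*$ if and only if $\tau\gamma=-\gamma$. Let $\delta\in\Gamma=H_1(C,\tau\overline R)$ be the image of such a class. Then $\gamma-(\delta-\tau\delta)$ comes from the free group $H_1(\tau\overline R)$ and is odd under $\tau$. It vanishes, because the folding retraction $C\to\tau\overline R$ is invariant under $\tau$. Hence $i\mathcal Q^*\cap H_1(C;\mathbb Z)=2i\Gamma$, and $T$ embeds. The embedding commutes with $\iota$.

Next, glue the trivial line bundles on $\overline R$ and $\tau\overline R$ by a function $e^u$, with $u$ real valued and real analytic on $\partial R$. By the exponential sequence and Serre duality, the resulting point of the Jacobian is, up to sign,
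\[ q\mapsto\frac1{2\pi i}\oint_{\partial R}u\,q\omega. \]
These forms fill $i\mathcal Q^*$, so the bundles obtained in this way are the points of $T$.

If $(s_+,s_-)$ is a meromorphic section of such a bundle with divisor $M'$, then $s_+s_-^\tau$ extends by reflection to a nonnegative function with divisor $M'+\tau M'$. Conversely, suppose that $M'+\tau M'=\dv h$ with $h$ nonnegative. On a noncompact neighborhood of $\overline R$ there is a meromorphic function $f$ with divisor $M'$. Then $h/f^\tau$ has divisor $M'$ near $\tau\overline R$, and the transition function $ff^\tau/h$ is positive on $\partial R$. This proves that $\mathcal M$ is a coset of $T$, provided it is not empty.

The differential $dz/(1+z^2)-dw/(1+w^2)$ is regular and strictly positive along $\partial R$, and its divisor is invariant under $\tau$ and $\iota$. The part of this divisor lying in $R$ gives an element of $\mathcal M^\iota$. So $\mathcal M^\iota$ is a coset of $T^\iota$.

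Finally, the kernel of the restriction map $T\to\mathcal S^*/\Lambda$ is a connected torus of dimension $g-N$ on which $\iota=-1$. It meets $T^\iota$ in $2^{g-N}$ points. Hence $T^\iota\to\mathcal S^*/\Lambda$ is a covering of that degree, which locally preserves the measure.
\end{proof}

Let $Z$ and $W$ be the polar divisors of $z$ and $w$, and let $D=\sum o_j$. These divisors are reduced and disjoint, they lie on $\partial R$, and $\dv t=D-Z-W$.

Suppose that $F_J=F$. Since $C$ is smooth, $P$ has corank one at each of its finite points. Choose a nonzero row vector $v=(v_1,\cdots,v_{2p})$ of meromorphic functions with $vP=0$, and define a divisor $M(J)$ by
\[ M(J)+D=-\min_j\dv v_j. \]
Its class does not depend on the choice of $v$.

\begin{proposition}\label{fibre}
The map $J\mapsto M(J)$ sends $\{J\in\mathcal J;F_J=F\}$ onto $\mathcal M^\iota$, and every class has exactly $2^{2p-1}$ preimages.
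\end{proposition}

\begin{proof}
All classes will be represented by divisors disjoint from $D+Z+W$. We write $H^0(M)$ for the space of functions with $\dv f\geq-M$.

\emph{From a divisor to a complex structure.} Let $M+\tau M=\dv\eta$ with $\eta$ nonnegative. If $f\in H^0(M)$, then $ff^\tau\eta$ is holomorphic and has integral zero over $\partial R$, so $f=0$. By Riemann--Roch, $H=H^0(M+D)$ has dimension $2p$, and $f\in H$ is determined by the values $f_j=(tf)(o_j)$. The Hermitian form
\[ \langle f,h\rangle=\sum_j\Res_{o_j}tfh^\tau\eta=\sum_jf_j\bar h_j\,\frac{\eta}{dt}(o_j) \]
on $H$ is positive definite. The subspaces
\[ V=H^0(M+D-Z),\qquad V'=H^0(M+D-W) \]
have dimension at least $p$, and they are orthogonal by the residue theorem. So $H=V\oplus V'$. Let $\Pi$ be the projection onto $V$, and let $X$ act on $H$ by $f_j\mapsto a_jf_j$. A comparison of principal parts shows that $Xf=zf$ on $V$ and $Xf=wf$ on $V'$.

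An orthonormal eigenbasis $v=(v_1,\cdots,v_{2p})$ of $X$ is unique up to phases. In this basis the last two identities read
\[ v\,\bigl(z\Pi+w(1-\Pi)-X\bigr)=0. \]
The determinant of this pencil vanishes on $C$, has bidegree $(p,p)$ and has leading term $z^pw^p$. Hence it equals $F$.

Now suppose that $\iota M=M+\dv k$. Then $kk^\iota$ is constant, with value $|k(o_j)|^2$ for each $j$, and we scale $k$ so that this value is $1$. The map $f\mapsto kf^\iota$ is an antilinear involution of $H$ that interchanges $V$ and $V'$. It acts by $f_j\mapsto-k(o_j)\bar f_j$, so we can choose the $v_j$ to be fixed by it. Then $\overline\Pi=1-\Pi$, and $J=i(\Pi-\overline\Pi)$ is a compatible complex structure with $F_J=F$.

\emph{From a complex structure to a divisor.} Let $F_J=F$ and $M=M(J)$. Since $P\circ\tau=P^*$, the right kernel of $P$ is spanned by the transpose of $v^\tau$. Hence there is a meromorphic differential $\eta$ with
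\[ \Theta:=\adj(P)\,\omega=(v^\tau)^Tv\,t^2\eta. \]
At finite points the matrix $\Theta$ is holomorphic and nonzero. Differentiation of $F=\det P$ gives $\tr(\Pi\Theta)=-dw$ and $\tr(\overline\Pi\Theta)=dz$, so $\tr\Theta=dt$. Along $\partial R$ we therefore have
\begin{equation}\label{theta}
\Theta=\frac{v^*v}{|v|^2}\,dt,\qquad \frac{|v\Pi|^2}{|v|^2}=-\frac{dw}{dt},\qquad \frac{|v\overline\Pi|^2}{|v|^2}=\frac{dz}{dt}.
\end{equation}
The first formula shows that $\eta$ is nonnegative and that $\Theta$ has double poles at $Z+W$. Thus
\[ \dv\eta=(M+D)+\tau(M+D)-2Z-2W-2\dv t=M+\tau M. \]
Since $P\circ\iota=\overline P$, we also have $v^\iota P=0$. So the class of $M$ lies in $\mathcal M^\iota$.

\emph{Comparison.} At $o_j$ we have $P=a_j-X$, and so only the component $v_j$ has a pole there. By the first formula in (\ref{theta}), the $v_j$ are an orthonormal eigenbasis of $X$ in $H^0(M+D)$. By the other two, the components of $v\Pi$ lie in $V$ and those of $v\overline\Pi$ lie in $V'$. So the first construction recovers $J$ from $M(J)$, up to conjugation by a diagonal unitary matrix. Conversely, if $J$ is constructed from $M$, then $M(J)\leq M$, and equality holds because the degrees agree. This proves surjectivity.

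Since $F$ is irreducible, the graph with an edge for each nonzero entry of $J$ is connected. A diagonal unitary conjugate of $J$ is therefore real only if the conjugating matrix has entries $\pm1$ up to a common scalar. For the same reason, the $2^{2p-1}$ conjugates obtained in this way are distinct. They all have the same divisor class.
\end{proof}

\section{The pushforward of the invariant measure}

We give $\mathcal J$ the symplectic structure of a coadjoint orbit, normalized as follows. If $dH=\tr(\nabla H\,dJ)$ with $\nabla H$ real and skew symmetric, then the Hamiltonian flow of $H$ is $\dot J=[J,\nabla H]$. Up to sign, the symplectic form takes the value $\tr(J[A,B])$ on the tangent vectors $[A,J]$ and $[B,J]$.

For $p=2$ this is twice the area form of the unit sphere. In general, each of the spheres in $\mathcal J$ that belong to the $N$ roots $e_j+e_k$ of $\mathfrak{so}(2p)$ thus has area $8\pi$. The Weyl vector is $(p-1,\cdots,1,0)$, and there are two components. So the volume formula for coadjoint orbits \cite[\S7.5]{BGV} gives the Liouville volume
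\begin{equation}\label{volume}
\mathrm{vol}(\mathcal J)=2\prod_{0\leq j<k<p}\frac{8\pi}{j+k}.
\end{equation}

For $y=(z_0,w_0)\in\mathbb R^2$ with $t_0=z_0-w_0\neq0$, evaluation at $y$ is an affine function on $\mathcal A$. Its differential is the linear form $\varphi_y(q)=t_0^2q(y)$ on $\mathcal S$. These forms span $\mathcal S^*$.

\begin{proposition}\label{flow}
The Hamiltonian flow of $H(J)=F_J(y)$ preserves $F_J$. If $F_J\in\mathcal K$, then it moves $M(J)$ along the coset $\mathcal M^\iota$ of $T^\iota$ with constant velocity $-\varphi_y/4$.
\end{proposition}

\begin{proof}
Put $A=\adj P(y)$. From $dH=t_0\tr(A\,d\Pi)$ we obtain
\[ \dot\Pi=[\Pi,\nabla H],\qquad \nabla H=-\tfrac i4\,t_0(A-A^T). \]
The matrix $A$ commutes with $t_0\Pi-X$, and $A^T=\adj P(w_0,z_0)$ commutes with $-t_0\Pi-X$. Hence $[P,A]=(t-t_0)[\Pi,A]$ and $[P,A^T]=(t+t_0)[\Pi,A^T]$. This gives the Lax equation
\[ \dot P=t\dot\Pi=[P,Q],\qquad Q=-\frac i4\Bigl(\frac{tt_0}{t-t_0}A-\frac{tt_0}{t+t_0}A^T\Bigr), \]
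and so $F=F_J$ is constant along the flow.

Assume that $F\in\mathcal K$, and normalize $v$ by $v\ell=1$ for a generic constant column $\ell$. For a short time the poles of $v$ are then simple, and avoid the points where $t=\pm t_0$ or $t=\infty$. Their sum represents the class of $M(J)+D$. The Lax equation shows that $\dot v-vQ$ is a left null vector of $P$. Therefore
\[ \dot v=vQ-\lambda v,\qquad \lambda=vQ\ell. \]
If $\zeta=\zeta_j$ is a pole of $v$ in a local coordinate $\zeta$, then the double poles in this equation show that $\lambda$ has principal part $-\dot\zeta_j/(\zeta-\zeta_j)$. The residue theorem for $\lambda q\omega$, with $q\in\mathcal Q$, now says that the time derivative of the Abel sum $\sum_j\int^{\zeta_j}q\omega$ equals $\sum_{t=\pm t_0}\Res\lambda q\omega$.

The points with $t=t_0$ are $y_k=(w_k+t_0,w_k)$, where $w_1,\cdots,w_{2p}$ are the roots of the monic polynomial $\chi(w)=F(w+t_0,w)$. These roots are simple, since $t$ is real only on $\partial R$ and is unramified there. At $y_k$ we have $dt=\chi'(w_k)\omega$, and $v$ is a left eigenvector of $A$ with eigenvalue $\prod_{l\neq k}(w_0-w_l)$, where $l$ runs from $1$ to $2p$. So these points contribute
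\[ -\frac i4\,t_0^2\sum_{k=1}^{2p}q(y_k)\prod_{l\neq k}\frac{w_0-w_l}{w_k-w_l}=-\frac i4\,t_0^2\,q(z_0,w_0), \]
by Lagrange interpolation for the polynomial $q(w+t_0,w)$ of degree at most $2p-4$. In the same way the points with $t=-t_0$ contribute $-\frac i4t_0^2q(w_0,z_0)$. The sum vanishes for antisymmetric $q$ and equals $2i\cdot(-\varphi_y(q)/4)$ for symmetric $q$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{torus} and \ref{fibre}, every $F\in\mathcal K$ is a spectral polynomial. It occurs on both components of $\mathcal J$, since a reflection in a coordinate hyperplane interchanges the components and preserves $F_J$. By Proposition \ref{generic}, the $J$ with singular spectral curve thus form a proper algebraic subset of each component, which has measure zero.

Choose $N$ points $y$ for which the $\varphi_y$ form a basis of $\mathcal S^*$. By Proposition \ref{flow} the corresponding Hamiltonians Poisson commute, and their flows define an action of $\mathcal S^*$ on $\mathcal J$. Over $\mathcal K$ the element $\varphi$ translates $M(J)$ by $-\varphi/4$, so the action is locally free there. Hence $J\mapsto F_J$ is a proper submersion over $\mathcal K$ with Lagrangian fibers. The Liouville measure is then the product of $dF$ and the measure that the action of $\mathcal S^*$ induces on the fibers. By Propositions \ref{torus} and \ref{fibre}, the fiber over $F$ has total measure
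\[ 2^{2p-1}\cdot4^N\cdot2^{g-N}\,\Omega(F)=2^p\,8^N\,\Omega(F), \]
where we used $g=2N-p+1$. Division by (\ref{volume}) finishes the proof.
\end{proof}

\section{Stability of symmetric central configurations}

Let $G$ be a finite irreducible subgroup of $\mathrm O(E_0)$, where $E_0\subset E$ has dimension $d\geq3$. Let the \emph{cloud} $y_1,\cdots,y_n$ be an orbit of unit vectors, and put $r_{jk}=|y_j-y_k|$ and $c_{jk}=(y_j,y_k)$. Irreducibility implies that $\sum y_k=0$ and
\begin{equation}\label{design}
\sum_kc_{jk}=0,\qquad\sum_kc_{jk}^2=n/d.
\end{equation}
We assume that $\sum_{k\neq j}(y_j-y_k)/r_{jk}^3=by_j$ for some scalar $b$. As observed in \cite{HZ}, this holds if the stabilizer of $y_j$ fixes only the line through $y_j$ in $E_0$. A mass $1$ at the origin and masses $\epsilon$ at the $y_j$ then form a central configuration with constant $1+\epsilon b$.

Relative to the heavy body, Newton's equations are
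\[ \ddot u_j=-\frac{u_j}{|u_j|^3}+\epsilon\sum_{k\neq j}\frac{u_k-u_j}{|u_k-u_j|^3}-\epsilon\sum_k\frac{u_k}{|u_k|^3}. \]
We substitute $u=\exp(\theta J)(y+\xi)$ and take the rotation angle $\theta$ of the rigid motion as time. The linearized equation on $E^n$ is $\xi''+2J\xi'=B\xi$, where
\begin{equation}\label{B}
(1+\epsilon b)(B\xi)_j=3(y_j,\xi_j)y_j+\epsilon(B_1\xi)_j
\end{equation}
and $(B_1\xi)_j$ equals
\[ b\xi_j+\sum_{k\neq j}\Bigl(\frac{\xi_k-\xi_j}{r_{jk}^3}-\frac{3(y_k-y_j,\xi_k-\xi_j)}{r_{jk}^5}(y_k-y_j)\Bigr)-\sum_k\bigl(\xi_k-3(y_k,\xi_k)y_k\bigr). \]
The roots of $\det(\lambda^2+2\lambda J-B)$ are the \emph{exponents} of the motion. The motion is called \emph{spectrally stable} if they are all purely imaginary.

Write $\xi_j=\alpha_jy_j+\phi_jJy_j+\beta_j$, with $\beta_j$ orthogonal to $y_j$ and $Jy_j$. We call $\alpha$, $\phi$ and $\beta$ the radial, angular and normal parts of $\xi$. Put $s_{jk}=(Jy_j,y_k)$. From $b=\sum_{k\neq j}(1-c_{jk})/r_{jk}^3$ and (\ref{design}) we find that the angular block of $B_1$ is the symmetric matrix $H$ with
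\begin{equation}\label{H}
(H\phi,\phi)=\sum_{j<k}\Bigl(\frac{3s_{jk}^2}{r_{jk}^5}-\frac{c_{jk}}{r_{jk}^3}+c_{jk}\Bigr)(\phi_j-\phi_k)^2.
\end{equation}
In the plane this is the Hessian of Hall's potential, which governs stability by a theorem of Moeckel \cite{Mo}. The first step of the next proof adapts his argument to higher dimensions. Other stability results in dimension four can be found in \cite{SS} and \cite{APW}.

\subsection*{Unstable clouds}

\begin{theorem}\label{unstable}
There exist a nonempty open set $\mathcal U\subset\mathcal J$ and $\epsilon_0>0$ such that, for $J\in\mathcal U$ and $0<\epsilon<\epsilon_0$, the rigid motion has an exponent with real part larger than $\sqrt{n\epsilon/(3d)}$. If $G$ acts irreducibly on $\bigwedge^2E_0$, then one can take $\mathcal U=\mathcal J$.
\end{theorem}

The last condition holds for every irreducible reflection group, by a theorem of Steinberg \cite[Ch.~V, \S2, Ex.~3]{Bo}. It also holds for the automorphism group of the Leech lattice, for which $\bigwedge^2E_0$ is the irreducible representation of degree $276$ \cite{At}. So the theorem covers all the nonplanar examples listed in \cite{HZ}, and shows that none of their rigid motions is stable for small $\epsilon$.

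\begin{proof}
In the system $(\lambda^2+2\lambda J-B)\xi=0$ substitute $\lambda=\sqrt\epsilon\,\mu$, $\alpha=\sqrt\epsilon\,\tilde\alpha$ and $\beta=\sqrt\epsilon\,\tilde\beta$. Divide the radial equations by $\sqrt\epsilon$ and the others by $\epsilon$. As $\epsilon\to0$, the left hand sides converge, uniformly in $J$ and locally uniformly in $\mu$, to
\[ -3\tilde\alpha-2\mu\phi,\qquad 2\mu\tilde\alpha+(\mu^2-H)\phi,\qquad 2\mu J\tilde\beta-H'\phi, \]
where $H'$ is another block of $B_1$. The determinant of the limit system is $(2\mu)^{n(2p-2)}\det(\mu^2+3H)$. By Hurwitz's theorem and compactness, it suffices to show that $H$ has an eigenvalue below $-n/(9d)$. This must be done for some $J$ in the first case, and for all $J$ in the second.

Insert $\phi_j=(e,y_j)$ in (\ref{H}) and sum over an orthonormal basis of vectors $e$ of $E_0$. By (\ref{design}), the least eigenvalue $h$ of $H$ satisfies
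\begin{equation}\label{test}
2nh\leq\sum_{j\neq k}\Bigl(\frac{3s_{jk}^2}{r_{jk}^3}-\frac{c_{jk}}{r_{jk}}\Bigr)-\frac{2n^2}d,
\end{equation}
with the sum taken over ordered pairs.

Put $d'=\max(d,4)$. We claim that
\begin{equation}\label{average}
\sum_{j\neq k}\frac{s_{jk}^2}{r_{jk}^3}\leq\frac1{d'-1}\sum_{j\neq k}\frac{1-c_{jk}^2}{r_{jk}^3}
\end{equation}
for the $J$ in question. The mean of $s_{jk}^2$ over $\mathcal J$ is $(1-c_{jk}^2)/(2p-1)$, and $2p\geq d'$. So (\ref{average}) holds for some $J$. Moreover, the left hand side is a $G$-invariant quadratic form in the compression $J_0$ of $J$ to $E_0$. If $\bigwedge^2E_0$ is irreducible, then this form is a multiple of the squared norm. Taking its trace, we see that it equals the sum on the right times $\tr(J_0^*J_0)/(d(d-1))$. Now $\tr(J_0^*J_0)$ is at most the rank of $J_0$, which is even and at most $d$. So in this case (\ref{average}) holds for all $J$.

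Put $\kappa=3/(2(d'-1))$ and $v_k=1-c_{1k}=r_{1k}^2/2$. Since $G$ is transitive on the cloud, (\ref{test}) and (\ref{average}) give
\[ 2h\leq S-\frac{2n}d,\qquad S=\sum_{k\neq1}\frac{(1-\kappa)v_k-(1-2\kappa)}{\sqrt{2v_k}}. \]
By (\ref{design}) we have $\sum v_k=n$ and $\sum v_k^2=n(1+1/d)$.

If $d\leq4$, then $\kappa=1/2$, and the Cauchy--Schwarz inequality gives $S\leq n/(2\sqrt2)$. If $d\geq5$, then $\kappa\leq3/8$, and the function
\[ \psi(v)=(1-\kappa)v^{-1/2}-(1-2\kappa)v^{-3/2} \]
is concave on $(0,2]$, because $\psi''$ has the sign of $(1-\kappa)v-5(1-2\kappa)$. Jensen's inequality with weights $v_k/n$ gives
\[ \sqrt2\,S=\sum_{k\neq1}v_k\psi(v_k)\leq n\psi(1+1/d)=\frac{5n}{2d}\,(1+1/d)^{-3/2}. \]
In both cases $S\leq5n/(2\sqrt2\,d)$, and therefore
\[ h\leq-\Bigl(1-\frac5{4\sqrt2}\Bigr)\frac nd<-\frac n{9d}.\qedhere \]
\end{proof}

\subsection*{Stable clouds}

The condition on $\bigwedge^2E_0$ cannot be dropped. Take $E=\mathbb C^p$, and let the cloud consist of the $l$-th roots of unity on each of the $p$ coordinate lines, with $l\geq3$. It is an orbit of the wreath product of a dihedral group with the symmetric group. This group is irreducible, and the stabilizer of a point of the cloud fixes only a line.

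\begin{theorem}
Let $l\geq7$, and let $J$ be the standard complex structure of $\mathbb C^p$. Then the rigid motion of this configuration is spectrally stable for all sufficiently small $\epsilon>0$.
\end{theorem}

\begin{proof}
Between different polygons we have $c_{jk}=s_{jk}=0$, so $H$ is a sum of $p$ circulant blocks. Put $c_j=\cos(2\pi j/l)$ and $r_j=2\sin(\pi j/l)$. The eigenvalues of a block are
\[ h_m=\sum_{j=1}^{l-1}\Bigl(\frac{3+c_j}{2r_j^3}+c_j\Bigr)(1-c_{mj}),\qquad m\in\mathbb Z/l. \]
As in the planar theory \cite{Mo}, they are positive for $m\neq0$. Indeed, for $m\neq0,\pm1$ the terms $c_j(1-c_{mj})$ add up to zero. Further, $h_{\pm1}=S_l-l/2$ with $S_l=\sum(1/r_j-r_j/8)$, and $S_7=3.514\cdots$. The summand is a convex function of $j/l$. Writing $j/l$ as a convex combination of $j/(l+1)$ and $(j+1)/(l+1)$, we get $S_{l+1}\geq lS_l/(l-1)$. So $S_l>l/2$ for all $l\geq7$.

We use the kinetic energy metric $\sum|\xi_j|^2-\epsilon|\sum\xi_j|^2/(1+n\epsilon)$. For this metric $J$ is skew symmetric, and $B$ is a positive multiple of the Hessian of $U+(1+\epsilon b)I/2$, with $I$ the moment of inertia. So on the complexification of $E^n$ the operator
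\[ L(\sigma)=\sigma^2-2i\sigma J+B \]
is selfadjoint for real $\sigma$. We must show that all roots of $\det L$ are real.

The group $(\mathbb Z/l)^p$, which rotates and relabels the polygons, commutes with $J$ and $B$. So we may restrict $L$ to the space of one character $\chi$, of dimension $e$ say. For $\epsilon=0$, each pair of a radial and an angular mode contributes one negative eigenvalue at both points $\sigma=\pm1/2$. Each normal eigenvector of $J$ contributes one at exactly one of these points. There are no zero eigenvalues. Hence for small $\epsilon$ the indices of $L(1/2)$ and $L(-1/2)$ add up to $e$.

Suppose that $L(\sigma_0)\geq0$ for some $|\sigma_0|<1/2$. By Rellich's theorem the eigenvalues of $L(\sigma)$ can be labelled as real analytic functions, and they are positive for large $|\sigma|$. Such a function then has at least two zeros, counted with multiplicity, for each of the points $\pm1/2$ at which it is negative. This accounts for all $2e$ roots of $\det L$. It remains to find $\sigma_0$.

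The radial and angular Fourier modes of index $m$ of polygon $j$ have character $m$ in the place $j$ and $0$ elsewhere. Its normal modes of index $m$ in the direction of line $k$, with $J=\pm i$, have character $m$ in the place $j$ and $\pm1$ in the place $k$. There are two cases.

In the first case, $\chi$ is zero, or has exactly two nonzero entries, equal to $1$ and $-1$. Then all modes are complex combinations of displacements $\xi=Ay$ with $A$ a linear map of $E$. On the configurations $Ay$, the function $U+(1+\epsilon b)I/2$ is convex in $A^*A$ and has a critical point at $A=1$. So $B\geq0$ on these modes, and we take $\sigma_0=0$.

In the remaining case, there is at most one pair of a radial and an angular mode, with $m\neq0$, and $iJ$ acts on the normal modes by a single scalar $s=\pm1$. (If there are no normal modes, put $s=1$.) Take $\sigma_0=-s\epsilon^{3/4}$. By (\ref{B}), the radial, angular and normal diagonal blocks of the Hermitian form of $L(\sigma_0)$ are asymptotic to $3$, $\epsilon h_m$ and $2\epsilon^{3/4}$. The entry that couples the radial and the angular mode is $O(\epsilon^{3/4})$, and the other off-diagonal blocks are $O(\epsilon)$. After rescaling the diagonal to $1$, the form tends to the identity. So $L(\sigma_0)>0$ for small $\epsilon$.
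\end{proof}

By Theorem \ref{unstable}, the same configuration also has unstable rigid motions. Its inertia operator is scalar, so $\nu$ is the same for all $J$. Thus the spectrum of the angular momentum does not determine stability.

\subsection*{Some questions}

Two problems are not settled by the arguments above.

\begin{question}
When the inertia operator has multiple eigenvalues, the spectral curves become singular along the diagonal. Is the limit of the measures in Theorem \ref{density} given by periods of their normalizations?
\end{question}

\begin{question}
For which clouds with $\bigwedge^2E_0$ reducible does some complex structure give a spectrally stable motion?
\end{question}

\begin{thebibliography}{99}

\bibitem{AM} M. Adler and P. van Moerbeke, Linearization of Hamiltonian systems, Jacobi varieties and representation theory, Adv. Math. 38 (1980), 318--379.

\bibitem{AC} A. Albouy and A. Chenciner, Le probl\`eme des $n$ corps et les distances mutuelles, Invent. Math. 131 (1998), 151--184.

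\bibitem{APW} L. Asselle, A. Portaluri and L. Wu, Spectral stability, spectral flow and circular relative equilibria for the Newtonian $n$-body problem, arXiv:2105.15009.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, Heat Kernels and Dirac Operators, Springer, 1992.

\bibitem{Bo} N. Bourbaki, Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6, Hermann, 1968.

\bibitem{C} A. Chenciner, The angular momentum of a relative equilibrium, arXiv:1102.0025.

\bibitem{CJ} A. Chenciner and H. Jim\'enez-P\'erez, Angular momentum and Horn's problem, arXiv:1110.5030.

\bibitem{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, Atlas of Finite Groups, Oxford University Press, 1985.

\bibitem{CZ} R. Coquereaux and J.-B. Zuber, The Horn problem for real symmetric and quaternionic self-dual matrices, SIGMA 15 (2019), 029.

\bibitem{Du} B. A. Dubrovin, Matrix finite-zone operators, J. Soviet Math. 28 (1985), 20--50.

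\bibitem{DH} J. J. Duistermaat and G. J. Heckman, On the variation in the cohomology of the symplectic form of the reduced phase space, Invent. Math. 69 (1982), 259--268.

\bibitem{Fa} J. D. Fay, Theta Functions on Riemann Surfaces, Lecture Notes in Math. 352, Springer, 1973.

\bibitem{Gr} P. A. Griffiths, Linearizing flows and a cohomological interpretation of Lax equations, Amer. J. Math. 107 (1985), 1445--1484.

\bibitem{Ha} L. Haine, Geodesic flow on $\mathrm{SO}(4)$ and abelian surfaces, Math. Ann. 263 (1983), 435--472.

\bibitem{HZ} G. Heckman and L. Zhao, Angular momenta of relative equilibrium motions and real moment map geometry, arXiv:1505.07331.

\bibitem{KT} A. Knutson and T. Tao, The honeycomb model of $\mathrm{GL}_n(\mathbb C)$ tensor products I, J. Amer. Math. Soc. 12 (1999), 1055--1090.

\bibitem{Man} S. V. Manakov, Note on the integration of Euler's equations of the dynamics of an $n$-dimensional rigid body, Funct. Anal. Appl. 10 (1976), 328--329.

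\bibitem{Mo} R. Moeckel, Linear stability of relative equilibria with a dominant mass, J. Dynam. Differential Equations 6 (1994), 37--51.

\bibitem{OS} L. O'Shea and R. Sjamaar, Moment maps and Riemannian symmetric pairs, Math. Ann. 317 (2000), 415--457.

\bibitem{SS} T. Schmah and C. Stoica, On the $n$-body problem in $\mathbb R^4$, arXiv:1907.08746.

\bibitem{Sp} D. E. Speyer, Horn's problem, Vinnikov curves, and the hive cone, Duke Math. J. 127 (2005), 395--427.

\bibitem{Vi} V. Vinnikov, Self-adjoint determinantal representations of real plane curves, Math. Ann. 296 (1993), 453--479.

\end{thebibliography}

\end{document}
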